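\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title[A short proof for Langevin AIS]
{A short proof of the rapid convergence of Langevin AIS on~$\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Son recently proved that Langevin annealed importance sampling approximates a
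  multimodal Gibbs measure~$\pi_\epsilon\propto e^{-U/\epsilon}$ on~$\R^d$ to
  accuracy~$\delta$ at a cost of order~$\epsilon^{-2}\delta^{-2}$, up to
  logarithms. We give a short proof of this theorem, for any number of wells.
  The second moment of the weights is controlled in~$L^2$ by one integration by
  parts against an explicit vector field supported near the global minima
  of~$U$. No information on eigenvalues or eigenfunctions at low temperature is
  used. The argument needs no hypothesis on the saddles or on the masses of the
  wells, and it lowers the cost to~$\epsilon^{-1}\delta^{-2}$, up to a factor
  logarithmic in~$1/\delta$.
\end{abstract}

\maketitle

\section{Introduction}

We recall the algorithm in Section~\ref{ss:main-results} and describe the result in Section~\ref{ss:informal}. Earlier work is discussed in Section~\ref{ss:related}, and Section~\ref{ss:plan} is a guide to the proof.

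\subsection{Main results}\label{ss:main-results}

For a potential~$U\colon\R^d\to\R$ and a temperature~$\epsilon>0$, write
\[
  \tilde\pi_\epsilon = e^{-U/\epsilon}\,,\qquad
  Z_\epsilon=\int_{\R^d}\tilde\pi_\epsilon\,dx\,,\qquad
  \pi_\epsilon=\tilde\pi_\epsilon/Z_\epsilon\,.
\]
The Gibbs measure~$\pi_\epsilon$ is reversible for the Langevin diffusion
\begin{equation}\label{e:langevin}
  dX^\epsilon_t=-DU(X^\epsilon_t)\,dt+\sqrt{2\epsilon}\,dB_t\,,
\end{equation}
whose generator is~$\mathcal L_\epsilon=\epsilon\Delta-DU\cdot D$ and whose transition semigroup we denote by~$P_{\epsilon,t}$. If~$U$ has several wells, this diffusion takes a time exponential in~$1/\epsilon$ to equilibrate. Neal's \emph{annealed importance sampling} (AIS)~\cite{Neal01} does not wait for equilibrium. It lowers the temperature in steps and corrects for the lag with a weight.

\begin{algorithm}[H]
  \caption{Langevin AIS}\label{a:ais}
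  \begin{algorithmic}[1]
    \Require Temperatures~$\epsilon_1>\dots>\epsilon_{K+1}$, a time~$T$, and a point~$X_0\in\R^d$.
    \State $\tilde w_0\gets1$.
    \For{$k=1,\dots,K$}
      \State Draw~$X_k$ from~$P_{\epsilon_k,T}(X_{k-1},\cdot)$.
      \State $\tilde w_k\gets\tilde w_{k-1}\,\tilde\pi_{\epsilon_{k+1}}(X_k)/\tilde\pi_{\epsilon_k}(X_k)$.
    \EndFor
    \State \Return $(X_K,\tilde w_K)$.
  \end{algorithmic}
\end{algorithm}

We always anneal from~$\epsilon_1=\bar\epsilon$ to~$\epsilon_{K+1}=\underline\epsilon$ with equally spaced inverse temperatures:
\begin{equation}\label{e:schedule}
  \frac1{\epsilon_k}=\frac1{\bar\epsilon}+(k-1)\sigma\,,\qquad
  \sigma=\frac1K\Bigl(\frac1{\underline\epsilon}-\frac1{\bar\epsilon}\Bigr)\,.
\end{equation}
Independent runs started at given points~$X_0^1,\dots,X_0^N$ produce pairs~$(X_K^i,\tilde w_K^i)$, and~$\pi_{\underline\epsilon}$ is estimated by
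\begin{equation}\label{e:muN}
  \mu_N=\frac{\sum_{i=1}^N\tilde w_K^i\,\delta_{X_K^i}}{\sum_{i=1}^N\tilde w_K^i}\,.
\end{equation}
We write~$\ip{f,\mu}=\int f\,d\mu$. Test functions~$f$ are bounded and measurable, and may be complex valued.

\subsection{Informal statement of main result}\label{ss:informal}

The precise version of the following statement is Theorem~\ref{t:main}.

\begin{theorem}[Informal]
  Suppose that~$U$ is confining and that its global minima are nondegenerate. Fix~$\bar\epsilon$ and the starting points. With~$K=O(1/\underline\epsilon)$ levels, time~$T=O(1+\log(1/\delta))$ per level, and~$N=O(\delta^{-2})$ runs, every test function satisfies
  \[
    \norm{\ip{f,\mu_N-\pi_{\underline\epsilon}}}_{L^2(\Prob)}\le\delta\norm f_\infty\,.
  \]
\end{theorem}

This contains the double-well and multi-well theorems of Son~\cite[Theorems~2.9 and~6.4]{Son26b}, which require in addition that~$T\gtrsim1/\underline\epsilon$. Remark~\ref{r:son} makes the comparison in detail.

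The idea is as follows. Since~$Z_\epsilon\asymp\epsilon^{d/2}$, the mean weight decays like~$\underline\epsilon^{d/2}$, and we must show that the second moment decays at the matching rate. So only an \emph{upper} bound on the weights is needed, that is, a \emph{lower} bound on the energy. At equilibrium the mean of~$U$ is about~$d\epsilon/2$, by equipartition. The integration by parts that proves this also shows that a density with small Dirichlet form has mean energy at least about~$d\epsilon/2$, however its mass is divided among the wells. On the other hand, a large Dirichlet form means that the diffusion has dissipated part of the~$L^2$ norm. Either way the second moment drops by the required amount at each level. Saddles and shallow wells play no role, because mass located there only lowers the weights.

\subsection{Relation to previous work}\label{ss:related}

For annealed sequential Monte Carlo, complexity bounds polynomial in~$1/\epsilon$ with dimension-independent exponent were proved by Han, Iyer and Slep\v{c}ev~\cite{HIS25} on the torus and by Han~\cite{Han25} on~$\R^d$. Bounds of this kind for tempering chains are in~\cite{Son26a}. Agarwal, Iyer, Jameson, Son and Wimmer~\cite{AIJSW26} obtained the cost~$\epsilon^{-2}\delta^{-2}$ for Langevin AIS on the torus. They bound the variance by a product of supremum norms, estimate these by spectral methods, and raise the possibility of avoiding such methods.

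The closest work is Son's extension~\cite{Son26b} of that result to~$\R^d$, which is the theorem we reprove. Son expands the semigroup in eigenfunctions and bounds all of them in a weighted supremum norm. This uses Agmon estimates, local maximum principles, the semiclassical description of the bottom of the spectrum, and the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities. The proof also needs a bound on the variation of the well masses and, for more than two wells, a perturbation of~$U$ along the stable manifolds of the saddles. None of these ingredients appears below, and we use no result from~\cite{Son26b} or~\cite{AIJSW26}. We do follow these two papers in passing from one run to~$\mu_N$ (Section~\ref{s:proof}).

Our tools are classical. Following the norm of a density relative to the current Gibbs measure is a standard device in simulated annealing~\cite{HKS89}. For Feynman--Kac propagators on finite state spaces, Eberle and Marinelli~\cite{EM10} absorb the reweighting term into the Dirichlet form by means of weighted Poincar\'e inequalities. Theirs is the closest method to ours; see also Schweizer~\cite{Schweizer12} for multimodal targets. Integrating by parts against a vector field~$v$ is the usual route to the equipartition theorem and to Hardy inequalities~\cite{Mitidieri00}. The expression~$v\cdot DU-\epsilon\dv v$ also occurs in escorted free energy simulations~\cite{VJ08}, where~$v$ is added to the dynamics; here it appears only in the proof. The contribution of this paper is the one-sided estimate of Lemma~\ref{l:one-level}, and the observation that it suffices.

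\subsection{Plan of the paper}\label{ss:plan}

Section~\ref{s:main} contains the assumptions, the main theorem and three key lemmas. The main estimate, Lemma~\ref{l:one-level}, is proved in Section~\ref{s:one-level}. In Section~\ref{s:bias-variance} we iterate it to bound the variance and the bias, and in Section~\ref{s:proof} we deduce the theorem. Two standard facts, on the partition function and on mixing at the initial temperature, are proved in Appendix~\ref{s:appendix}.

\section{Assumptions, main result and key lemmas}\label{s:main}

We now give the precise statements. Unless stated otherwise, $c$ and~$C$ are positive constants that depend only on~$U$ and~$d$ and may change from line to line.

\subsection{Assumptions}

The following two assumptions are in force throughout. Adding a constant to~$U$ does not change~$\mu_N$, so we normalize the minimum to be zero.

\begin{assumption}\label{a:minima}
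  We have~$U\in C^3(\R^d)$ and~$\min U=0$, and~$D^2U$ is positive definite at every zero of~$U$.
\end{assumption}

\begin{assumption}\label{a:growth}
  The initial temperature~$\bar\epsilon$ lies in~$(0,1]$, and
  \[
    \abs{DU}\to\infty\quad\text{and}\quad\abs{DU}^2-2\bar\epsilon\,\Delta U\to\infty
    \qquad\text{as }\abs x\to\infty\,.
  \]
\end{assumption}

These assumptions make~$U$ coercive. To see this, choose~$R$ with~$\abs{DU}>1$ outside~$B(0,R)$. Given~$x$, let~$y$ minimize~$U(y)+\abs{y-x}$. Then~$\abs{DU(y)}\le1$, so~$\abs y\le R$ and
\begin{equation}\label{e:coercive}
  U(x)\ge U(y)+\abs{y-x}\ge\abs x-R\,.
\end{equation}
The zero set of~$U$ is therefore compact. Its points are isolated, so it is a finite set~$\{x_1,\dots,x_J\}$, and~$U$ has a positive lower bound outside any neighborhood of it.

For~$\epsilon\le\bar\epsilon$ the function~$\mathcal L_\epsilon U=\epsilon\Delta U-\abs{DU}^2$ is bounded above, so by~\eqref{e:coercive} the diffusion~\eqref{e:langevin} does not explode. As is standard (see~\cite{BGL14,Royer07}), $P_{\epsilon,t}$ is then the self-adjoint semigroup on~$L^2(\tilde\pi_\epsilon\,dx)$ with Dirichlet form~$\epsilon\int\abs{Dh}^2\,\tilde\pi_\epsilon\,dx$.

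\subsection{Statement of the main result}

We first treat a single run. It is convenient to rescale its weight to
\[
  \bar w=\frac{Z_{\bar\epsilon}}{Z_{\underline\epsilon}}\,\tilde w_K\,.
\]

\begin{proposition}[Bias and variance bounds]\label{p:single}
  There are constants~$C_w=C_w(U,d)$ and~$C_T=C_T(U,d,\bar\epsilon)$ with the following property. Let~$\underline\epsilon\in(0,\bar\epsilon)$ and~$\delta\in(0,1]$, and run Algorithm~\ref{a:ais} with the schedule~\eqref{e:schedule}, where
  \[
    K\ge3\Bigl(\frac1{\underline\epsilon}-\frac1{\bar\epsilon}\Bigr)
    \quad\text{and}\quad
    T\ge C_T\Bigl(1+\log\frac1\delta+U(X_0)\Bigr)\,.
  \]
  Then, for every test function~$f$,
  \begin{equation}\label{e:single}
    \abs[\big]{\E[\bar wf(X_K)]-\ip{f,\pi_{\underline\epsilon}}}\le\frac\delta6\norm f_\infty
    \quad\text{and}\quad
    \E[\bar w^2]\le C_w\,.
  \end{equation}
\end{proposition}

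\begin{theorem}[Rapid convergence of Langevin AIS]\label{t:main}
  Under Assumptions~\ref{a:minima} and~\ref{a:growth}, let~$C_w$ and~$C_T$ be as in Proposition~\ref{p:single}. Let~$\underline\epsilon\in(0,\bar\epsilon)$ and~$\delta\in(0,1]$, and suppose that
  \begin{equation}\label{e:KTN}
    K\ge3\Bigl(\frac1{\underline\epsilon}-\frac1{\bar\epsilon}\Bigr)\,,\quad
    T\ge C_T\Bigl(1+\log\frac1\delta+\max_{i\le N}U(X_0^i)\Bigr)\,,\quad
    N\ge\frac{9C_w}{\delta^2}\,.
  \end{equation}
  Then the measure~\eqref{e:muN}, computed with the schedule~\eqref{e:schedule}, satisfies
  \begin{equation}\label{e:error}
    \norm{\ip{f,\mu_N-\pi_{\underline\epsilon}}}_{L^2(\Prob)}\le\delta\norm f_\infty
  \end{equation}
  for every test function~$f$. Moreover, for~$s>d/2$,
  \begin{equation}\label{e:sobolev}
    \norm[\big]{\norm{\mu_N-\pi_{\underline\epsilon}}_{H^{-s}(\R^d)}}_{L^2(\Prob)}\le C_s\delta\,,
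    \qquad C_s^2=\int_{\R^d}(1+\abs\xi^2)^{-s}\,d\xi\,.
  \end{equation}
\end{theorem}

\begin{remark}[Son's theorems]\label{r:son}
  In~\cite[Theorems~2.9 and~6.4]{Son26b} the potential is~$C^6$ with nondegenerate critical points, $\abs{DU}\to\infty$, and~$\abs{D^2U}/\abs{DU}^2\to0$. These conditions imply our assumptions for every~$\bar\epsilon\in(0,1]$, and the remaining hypotheses of those theorems are not needed. The parameters there are~$\nu\in(0,1/8)$, $\underline\epsilon<\bar\epsilon/2$, $N\ge9C_w/\delta^2$, and
  \begin{gather*}
    K=\Bigl\lfloor\frac1\nu\Bigl(\frac1{\underline\epsilon}-\frac1{\bar\epsilon}\Bigr)\Bigr\rfloor\,,\\
    T\ge\max\Bigl\{C_{T,1}\Bigl(\frac1{\underline\epsilon}+\log K\Bigr),\
      C_{T,2}\Bigl(1+\log\frac3\delta+2\nu\max_iU(X_0^i)\Bigr),\ \frac{\log2}{3\nu}\Bigr\}\,,
  \end{gather*}
  with~$C_w$ and~$C_{T,1}$ independent of~$\bar\epsilon$. The number inside the floor exceeds~$1$, so~$K$ is at least half of it, and thus~$K\ge4(1/\underline\epsilon-1/\bar\epsilon)$. Hence~\eqref{e:KTN} holds if we take~$C_{T,2}=C_T/(2\nu)$ and any~$C_{T,1}$. The conclusions~\eqref{e:error} and~\eqref{e:sobolev} are those of~\cite{Son26b}.

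  The one-run bounds~\cite[Propositions~2.8 and~6.3]{Son26b} normalize by~$\E\tilde w_K$. They follow from~\eqref{e:single} after doubling~$C_w$, because~$\abs{\E\bar w-1}\le\delta/6$. Finally, under the weaker condition~$\abs{D^2U}\le C(1+\abs{DU}^2)$ used in~\cite{Son26b} for general Gaussian mixtures, Assumption~\ref{a:growth} holds for all small~$\bar\epsilon$. So that extension is covered too.
\end{remark}

\begin{remark}[Time complexity]
  With the smallest parameters allowed by~\eqref{e:KTN}, the total simulation time is
  \[
    NKT\le\frac{C(U,d,\bar\epsilon)}{\underline\epsilon\,\delta^2}\Bigl(1+\log\frac1\delta+\max_iU(X_0^i)\Bigr)\,.
  \]
  As in~\cite{Son26b}, the diffusion is simulated exactly, and the dependence of the constants on~$U$ and~$d$ is not tracked.
\end{remark}

\subsection{Key lemmas}

The first lemma describes one round of diffusion followed by reweighting. The precise coefficient~$d/2$ matters, since it has to match the exponent in~$Z_\epsilon\asymp\epsilon^{d/2}$.

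\begin{lemma}[One-level estimate]\label{l:one-level}
  For all~$\epsilon\in(0,\bar\epsilon]$, $T\ge1$, $a\in(0,1]$ and real~$g\in L^2(\tilde\pi_\epsilon\,dx)$,
  \[
    \int e^{-aU}(P_{\epsilon,T}\,g)^2\,\tilde\pi_\epsilon\,dx
    \le\exp\Bigl(-\frac{ad\epsilon}2+Ca\epsilon^{3/2}\Bigr)\int g^2\,\tilde\pi_\epsilon\,dx\,.
  \]
\end{lemma}

Iterating it bounds the variance and the bias in terms of the law of~$X_1$.

\begin{lemma}[Warm start bounds]\label{l:warm}
  There is a constant~$C_0=C_0(U,d)\ge1$ with the following property. Use the schedule~\eqref{e:schedule} with~$\sigma\le1/3$ and~$T\ge1$. Let~$X_1$ have any law of the form~$q\,\pi_{\bar\epsilon}$ with~$q\in L^2(\pi_{\bar\epsilon})$, and generate~$X_2,\dots,X_K$ and the weights as in Algorithm~\ref{a:ais}. Then, for every test function~$f$,
  \begin{gather}
    \label{e:variance}
    \E[\bar w^2]\le C_0\norm q_{L^2(\pi_{\bar\epsilon})}\,,\\
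    \label{e:bias}
    \abs[\big]{\E[\bar wf(X_K)]-\ip{f,\pi_{\underline\epsilon}}}
      \le\sqrt{C_0}\,\norm{q-1}_{L^2(\pi_{\bar\epsilon})}\norm f_\infty\,.
  \end{gather}
\end{lemma}

The last lemma is standard. It concerns only the fixed temperature~$\bar\epsilon$, and it is the only place where a spectral gap is used.

\begin{lemma}[Mixing at the first level]\label{l:first-level}
  There are~$\lambda,C_1>0$, depending on~$U$, $d$ and~$\bar\epsilon$, such that for all~$x\in\R^d$ and~$T\ge1$ the measure~$P_{\bar\epsilon,T}(x,\cdot)$ has a density~$q$ with respect to~$\pi_{\bar\epsilon}$, and
  \[
    \norm{q-1}_{L^2(\pi_{\bar\epsilon})}\le C_1\exp\Bigl(\frac{U(x)}{2\bar\epsilon}-\lambda T\Bigr)\,.
  \]
\end{lemma}

\section{The one-level estimate (Proof of Lemma~\ref{l:one-level})}\label{s:one-level}

If~$U$ were a quadratic form, the field~$v=x/2$ would satisfy~$v\cdot DU=U$ and~$\dv v=d/2$. We use a truncation of this field at each global minimum. Set
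\[
  W=1-e^{-U}\,.
\]

\begin{lemma}\label{l:field}
  There is a compactly supported Lipschitz vector field~$v$ on~$\R^d$ such that, almost everywhere,
  \begin{equation}\label{e:field}
    v\cdot DU\le W\,,\qquad\abs v\le C\sqrt W\,,\qquad\dv v\ge\frac d2-C\sqrt W\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Near a zero~$x_j$ of~$U$, write~$y=x-x_j$. By Taylor's theorem, both~$W(x)$ and~$\frac12y\cdot DU(x)$ are equal to~$\frac12y^TD^2U(x_j)y+O(\abs y^3)$. As~$D^2U(x_j)$ is positive definite, for small~$\abs y$ we have~$W\ge c\abs y^2$ and~$\frac12y\cdot DU\le(1+C\abs y)W$. We can therefore fix~$\rho>0$ so small that the balls~$B(x_j,\rho)$ are disjoint and, on each of them,
  \[
    W\ge c\abs y^2\quad\text{and}\quad\frac12\,y\cdot DU\le\Bigl(1+\frac{\abs y}\rho\Bigr)W\,.
  \]
  Define
  \[
    v(x)=\frac12\Bigl(1-\frac{\abs y}\rho\Bigr)y\quad\text{on }B(x_j,\rho)\,,
  \]
  and~$v=0$ outside these balls. On each ball,
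  \[
    v\cdot DU\le\Bigl(1-\frac{\abs y^2}{\rho^2}\Bigr)W\,,\qquad
    \abs v\le\abs y\,,\qquad
    \dv v=\frac d2-\frac{d+1}{2\rho}\abs y\,,
  \]
  and~\eqref{e:field} follows from~$\abs y\le C\sqrt W$. Outside the balls, \eqref{e:field} holds for large~$C$ because~$v=0$ and~$W\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:one-level}]
  Normalize~$\int g^2\,\tilde\pi_\epsilon\,dx=1$, and put~$h=P_{\epsilon,T}\,g$ and
  \[
    A=\int h^2\,\tilde\pi_\epsilon\,dx\,,\qquad
    B=\int Wh^2\,\tilde\pi_\epsilon\,dx\,,\qquad
    \mathcal E=\epsilon\int\abs{Dh}^2\,\tilde\pi_\epsilon\,dx\,.
  \]
  Since~$(1+2T\lambda)e^{-2T\lambda}\le1$ for all~$\lambda\ge0$, the spectral theorem gives the energy inequality
  \begin{equation}\label{e:energy}
    A+2T\mathcal E\le1\,.
  \end{equation}
  By convexity, $e^{-aU}\le(1-a)+ae^{-U}=1-aW$. As~$1+t\le e^t$, it is thus enough to prove
  \begin{equation}\label{e:goal}
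    A-aB\le1-\frac{ad\epsilon}2+Ca\epsilon^{3/2}\,.
  \end{equation}
  This is clear if~$A\le1-d\epsilon/2$, and also if~$B\ge d\epsilon/2$. In the remaining case, using~\eqref{e:energy} and~$T\ge1$, we have
  \begin{equation}\label{e:small}
    1-\frac{d\epsilon}2\le A\le1\,,\qquad B\le\frac{d\epsilon}2\,,\qquad\mathcal E\le\frac{d\epsilon}4\,.
  \end{equation}

  The field~$vh^2\tilde\pi_\epsilon$ is compactly supported and belongs to~$W^{1,1}$, so its divergence has integral zero. That is,
  \[
    \epsilon\int(\dv v)\,h^2\,\tilde\pi_\epsilon\,dx
    =\int(v\cdot DU)\,h^2\,\tilde\pi_\epsilon\,dx-2\epsilon\int h\,(v\cdot Dh)\,\tilde\pi_\epsilon\,dx\,.
  \]
  We insert the three bounds~\eqref{e:field}, apply the Cauchy--Schwarz inequality, and then use~\eqref{e:small}. This gives
  \[
    \frac{d\epsilon}2A\le B+C\epsilon\sqrt{AB}+C\sqrt{\epsilon B\mathcal E}\le B+C\epsilon^{3/2}\,.
  \]
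  Since~$A\ge1-d\epsilon/2$ and~$\epsilon\le1$, we obtain~$B\ge d\epsilon/2-C\epsilon^{3/2}$. Together with~$A\le1$, this proves~\eqref{e:goal}.
\end{proof}

\section{Bias and variance bounds (Proof of Lemma~\ref{l:warm})}\label{s:bias-variance}

We prove the variance bound first and obtain the bias bound from it. We need the following form of Laplace's estimate, proved in Appendix~\ref{s:appendix}.

\begin{lemma}\label{l:Z}
  For all~$\epsilon\in(0,1]$ we have~$c\,\epsilon^{d/2}\le Z_\epsilon\le C\epsilon^{d/2}$.
\end{lemma}

Abbreviate~$\tilde\pi_k=\tilde\pi_{\epsilon_k}$, $\pi_k=\pi_{\epsilon_k}$, $Z_k=Z_{\epsilon_k}$ and~$P_k=P_{\epsilon_k,T}$. With~$\tilde r=e^{-\sigma U}\le1$, we have
\[
  \tilde\pi_{k+1}=\tilde r\,\tilde\pi_k\quad\text{and}\quad\tilde w_k=\tilde r(X_1)\cdots\tilde r(X_k)\,.
\]

\subsection{Proof of the variance bound~\eqref{e:variance}}

Define~$g_2=\tilde rq$ and~$g_{k+1}=\tilde r\,P_kg_k$ for~$2\le k\le K$. We claim that for~$1\le k\le K$ and every test function~$f$,
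\begin{equation}\label{e:density}
  \E[\tilde w_k^2f(X_k)]=\frac1{Z_1}\int f\,g_{k+1}\,\tilde\pi_{k+1}\,dx\,.
\end{equation}
For~$k=1$ both sides equal~$\int\tilde r^2fq\,\pi_1\,dx$. For~$k\ge2$, the Markov property, the claim for~$k-1$ and the symmetry of~$P_k$ give
\[
  \E[\tilde w_k^2f(X_k)]
  =\frac1{Z_1}\int P_k(\tilde r^2f)\,g_k\,\tilde\pi_k\,dx
  =\frac1{Z_1}\int f\,\tilde r^2\,(P_kg_k)\,\tilde\pi_k\,dx\,,
\]
which is~\eqref{e:density}.

Let~$m_k=\int g_k^2\,\tilde\pi_k\,dx$. Then~$m_2\le Z_1\norm q_{L^2(\pi_1)}^2$. For~$2\le k\le K$, Lemma~\ref{l:one-level} with~$a=3\sigma$ yields
\[
  m_{k+1}=\int e^{-3\sigma U}(P_kg_k)^2\,\tilde\pi_k\,dx
  \le\exp\Bigl(-\frac{3d}2\sigma\epsilon_k+C\sigma\epsilon_k^{3/2}\Bigr)m_k\,.
\]
The numbers~$1/\epsilon_k$ have spacing~$\sigma$, and~$1\le1/\epsilon_1<1/\epsilon_2\le2/\bar\epsilon$. Comparing sums with integrals, we get
\[
  \sum_{k=2}^K\sigma\epsilon_k\ge\int_{1/\epsilon_2}^{1/\underline\epsilon}\frac{d\beta}\beta\ge\log\frac{\bar\epsilon}{2\underline\epsilon}
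  \quad\text{and}\quad
  \sum_{k=2}^K\sigma\epsilon_k^{3/2}\le\int_1^\infty\frac{d\beta}{\beta^{3/2}}=2\,.
\]
Hence, by Lemma~\ref{l:Z},
\[
  m_{K+1}\le C\Bigl(\frac{\underline\epsilon}{\bar\epsilon}\Bigr)^{3d/2}m_2
  \le C\Bigl(\frac{Z_{K+1}}{Z_1}\Bigr)^3Z_1\norm q_{L^2(\pi_1)}^2\,.
\]
Taking~$k=K$ and~$f=1$ in~\eqref{e:density} and using the Cauchy--Schwarz inequality, we conclude that
\[
  \E[\tilde w_K^2]\le\frac{(Z_{K+1}m_{K+1})^{1/2}}{Z_1}
  \le C\Bigl(\frac{Z_{K+1}}{Z_1}\Bigr)^2\norm q_{L^2(\pi_1)}\,.
\]
This is~\eqref{e:variance}.\qed

\subsection{Proof of the bias bound~\eqref{e:bias}}

Let~$\E_*$ denote expectation when~$X_1$ has law~$\pi_1$. Since~$P_k$ preserves~$\tilde\pi_k$ and~$\tilde r\tilde\pi_k=\tilde\pi_{k+1}$, induction on~$k$ gives Neal's identity~\cite{Neal01}
\[
  \E_*[\tilde w_kf(X_k)]=\frac1{Z_1}\int f\,\tilde\pi_{k+1}\,dx\,.
\]
In particular, $\E_*[\bar wf(X_K)]=\ip{f,\pi_{\underline\epsilon}}$. Changing the law of~$X_1$ from~$\pi_1$ to~$q\pi_1$ multiplies the law of~$(X_1,\dots,X_K)$ by~$q(X_1)$. Therefore
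\begin{align*}
  \abs[\big]{\E[\bar wf(X_K)]-\ip{f,\pi_{\underline\epsilon}}}
  &=\abs[\big]{\E_*\bigl[(q(X_1)-1)\,\bar wf(X_K)\bigr]}\\
  &\le\norm{q-1}_{L^2(\pi_1)}\,\E_*[\bar w^2]^{1/2}\,\norm f_\infty\,.
\end{align*}
By~\eqref{e:variance} applied to the density~$1$, we have~$\E_*[\bar w^2]\le C_0$, and~\eqref{e:bias} follows.\qed

\section{Proof of Proposition~\ref{p:single} and Theorem~\ref{t:main}}\label{s:proof}

It remains to choose~$T$ and to average over the runs.

\begin{proof}[Proof of Proposition~\ref{p:single}]
  The condition on~$K$ says that~$\sigma\le1/3$. Let
  \[
    C_T=\max\Bigl\{1,\ \frac1\lambda,\ \frac1{2\bar\epsilon\lambda},\ \frac{\log(6C_1\sqrt{C_0})}\lambda\Bigr\}\,.
  \]
  Then~$T\ge1$, and by Lemma~\ref{l:first-level} the density~$q$ of~$X_1$ with respect to~$\pi_{\bar\epsilon}$ satisfies~$\norm{q-1}_{L^2(\pi_{\bar\epsilon})}\le\delta/(6\sqrt{C_0})$. In particular~$\norm q_{L^2(\pi_{\bar\epsilon})}\le2$. Lemma~\ref{l:warm} now gives~\eqref{e:single} with~$C_w=2C_0$.
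\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let~$\bar w^i$ be the rescaled weight of run~$i$, and set
  \[
    S(f)=\frac1N\sum_{i=1}^N\bar w^if(X_K^i)\,.
  \]
  The runs are independent, and each satisfies~\eqref{e:single}. Splitting the error into fluctuation and bias, we find
  \begin{equation}\label{e:S}
    \norm{S(f)-\ip{f,\pi_{\underline\epsilon}}}_{L^2(\Prob)}
    \le\Bigl(\sqrt{\frac{C_w}N}+\frac\delta6\Bigr)\norm f_\infty\le\frac\delta2\norm f_\infty\,.
  \end{equation}
  Because~$S(f)=\ip{f,\mu_N}S(1)$, we have
  \[
    \ip{f,\mu_N-\pi_{\underline\epsilon}}
    =\ip{f,\mu_N}\bigl(1-S(1)\bigr)+\bigl(S(f)-\ip{f,\pi_{\underline\epsilon}}\bigr)\,.
  \]
  Now~$\abs{\ip{f,\mu_N}}\le\norm f_\infty$, so~\eqref{e:error} follows by applying~\eqref{e:S} to~$1$ and to~$f$.

  For~\eqref{e:sobolev}, let~$e_\xi(x)=e^{-2\pi i\xi\cdot x}$. The definition of the~$H^{-s}$ norm, Tonelli's theorem and~\eqref{e:error} give
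  \[
    \E\norm{\mu_N-\pi_{\underline\epsilon}}_{H^{-s}}^2
    =\int(1+\abs\xi^2)^{-s}\,\E\abs{\ip{e_\xi,\mu_N-\pi_{\underline\epsilon}}}^2\,d\xi
    \le C_s^2\delta^2\,.\qedhere
  \]
\end{proof}

\appendix
\section{Deferred proofs}\label{s:appendix}

Both arguments below are standard, and are included for completeness.

\begin{proof}[Proof of Lemma~\ref{l:Z}]
  On a small ball around each~$x_j$ we have~$c\abs{x-x_j}^2\le U\le C\abs{x-x_j}^2$. These balls thus contribute between~$c\,\epsilon^{d/2}$ and~$C\epsilon^{d/2}$ to~$Z_\epsilon$. Elsewhere~$U\ge c$, so the rest of~$\R^d$ contributes at most~$e^{-c(1/\epsilon-1)}\int e^{-U}\,dx$. By~\eqref{e:coercive}, this is at most~$C\epsilon^{d/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:first-level}]
  Write~$\epsilon=\bar\epsilon$, $\pi=\pi_{\bar\epsilon}$ and~$P_t=P_{\bar\epsilon,t}$, and allow constants to depend on~$\bar\epsilon$. Multiplication by~$\sqrt\pi$ conjugates~$-\mathcal L_\epsilon$ on~$L^2(\pi)$ to~$-\epsilon\Delta+V$ on~$L^2(dx)$, where
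  \[
    V=\frac{\abs{DU}^2}{4\epsilon}-\frac{\Delta U}2\,.
  \]
  By Assumption~\ref{a:growth}, the continuous function~$V$ tends to~$+\infty$ at infinity, and so it is bounded below. A Schr\"odinger operator with such a potential has compact resolvent~\cite[Theorem~XIII.67]{RS78}. The Dirichlet form vanishes only on constants, so there is~$\lambda>0$ with
  \begin{equation}\label{e:gap}
    \norm{P_tf-\ip{f,\pi}}_{L^2(\pi)}\le e^{-\lambda t}\norm f_{L^2(\pi)}\qquad\text{for all }t\ge0\,.
  \end{equation}

  Let~$Y_t=x+\sqrt{2\epsilon}B_t$. Since~\eqref{e:langevin} does not explode, Girsanov's theorem and It\^o's formula for~$U(Y_t)$ give, for every test function~$f$,
  \[
    P_1f(x)=e^{U(x)/(2\epsilon)}\,\E\Bigl[e^{-\int_0^1V(Y_t)\,dt}\,e^{-U(Y_1)/(2\epsilon)}f(Y_1)\Bigr]\,.
  \]
  The function~$V$ is bounded below, and the density of~$Y_1$ is bounded uniformly in~$x$. By the Cauchy--Schwarz inequality, therefore,
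  \[
    \abs{P_1f(x)}\le Ce^{U(x)/(2\epsilon)}\norm f_{L^2(\pi)}\,.
  \]
  Applying this to~$P_{T-1}f-\ip{f,\pi}$ and using~\eqref{e:gap}, we get
  \[
    \abs{P_Tf(x)-\ip{f,\pi}}\le Ce^{U(x)/(2\epsilon)}e^{-\lambda(T-1)}\norm f_{L^2(\pi)}\,.
  \]
  The lemma follows from the Riesz representation theorem.
\end{proof}

\end{document}
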